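\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\one}{\mathbf 1}

\title[Multipliers of bounded $q$-variation]{Fourier Multipliers of Bounded $q$-Variation on Noncommutative $L_p$ Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cM$ be a semifinite von Neumann algebra, $1<p<\infty$ and $1\le q<\infty$. We prove that every sequence $m$ of bounded $q$-variation on $\Z$ satisfies
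\[
\|T_mf\|_{L_p(\T;L_p(\cM))}\lesssim_{p,q}\|m\|_{V_q(\Z)}\|f\|_{L_p(\T;L_p(\cM))}
\quad\text{if}\quad\Big|\frac1p-\frac12\Big|<\frac1q .
\]
This is the range found by Coifman, Rubio de Francia and Semmes for scalar functions. The main step is Rubio de Francia's square function inequality in noncommutative $L_p$, with a loss that is only logarithmic in the number of length scales. The proof uses the semigroup BMO endpoint in the manner of Xu and Zhang.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Rubio de Francia \cite{RdF} proved that the Littlewood--Paley inequality
\begin{equation}\label{eq:RdF}
\Big\|\Big(\sum_j|S_{I_j}f|^2\Big)^{1/2}\Big\|_p\lesssim_p\|f\|_p,\qquad 2\le p<\infty,
\end{equation}
holds for an arbitrary family of disjoint frequency intervals. Coifman, Rubio de Francia and Semmes \cite{CRS} deduced that a function of bounded $q$-variation is an $L_p$ multiplier whenever $|1/p-1/2|<1/q$. They also showed that a uniform bound for the $q$-variation on dyadic blocks is enough. This paper concerns the operator-valued forms of these results.

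Let $(\cM,\tau)$ be a semifinite von Neumann algebra. For $f\in L_p(\T;L_p(\cM))$, a bounded sequence $m$ and an interval $I\subset\Z$, write
\[
T_mf=\sum_{n\in\Z}m(n)\widehat f(n)z^n,\qquad S_I=T_{\one_I},
\]
\[
\|m\|_{V_q(I)}=\sup_I|m|+\sup_{n_0<\dots<n_k\text{ in }I}\Big(\sum_{i=1}^k|m(n_i)-m(n_{i-1})|^q\Big)^{1/q}.
\]
The Banach-valued version of \eqref{eq:RdF} is known as the property $\mathrm{LPR}_p$ \cite{BGT}. Hyt\"onen, Torrea and Yakubovich \cite{HTY} settled it for intervals of equal length. Potapov, Sukochev and Xu \cite{PSX} proved it for Banach lattices whose $2$-concavification is UMD. The case of noncommutative $L_p$ spaces was left open, already for the Schatten classes $S_p$.

The vector-valued $V_q$ theorems of Berkson and Gillespie \cite{BG}, Hyt\"onen and Potapov \cite{HP}, and Amenta, Lorist and Veraar \cite{ALV} rest on a property of this type, on a lattice structure, or on interpolation with a Hilbert space. Only the last route has been available for $L_p(\cM)$. It combines the case $q=1$, valid in every UMD space, with Parseval's identity, and gives the range
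\begin{equation}\label{eq:old}
\Big|\frac1p-\frac12\Big|<\frac1{2q}.
\end{equation}
For $q=1$, Marcinkiewicz theorems for Schur multipliers were obtained by Bourgain \cite{Bourgain} and by Chuah, Liu and Mei \cite{CLM}; see also \cite{GPPR}. To our knowledge, it has been open whether \eqref{eq:old} can be widened to the scalar range.

\medskip

Our main result shows that it can.

\begin{theorem}\label{thm:main}
Let $1<p<\infty$ and $1\le q<\infty$ satisfy $|1/p-1/2|<1/q$. For every semifinite $\cM$ and every $f\in L_p(\T;L_p(\cM))$,
\[
\|T_mf\|_p\lesssim_{p,q}\|m\|_{V_q(\Z)}\|f\|_p .
\]
\end{theorem}

In particular, sequences of bounded quadratic variation are completely bounded multipliers for all $1<p<\infty$, whereas \eqref{eq:old} gives only $4/3<p<4$. The conclusion fails when $|1/p-1/2|>1/q$, even for $\cM=\mathbb C$.

Theorem~\ref{thm:main} comes from the following form of \eqref{eq:RdF}.

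\begin{theorem}\label{thm:square}
Let $2\le p<\infty$ and let $I_1,\dots,I_K\subset\Z$ be disjoint finite nonempty intervals. Let $L$ be the number of distinct values of $\lfloor\log_2|I_j|\rfloor$. Then
\[
\Big\|\Big(\sum_{j=1}^K(S_{I_j}f)^*S_{I_j}f\Big)^{1/2}\Big\|_p\lesssim_p\big(\log(1+L)\big)^{1-2/p}\|f\|_p .
\]
The same bound holds for the row square function.
\end{theorem}

Since $L\le K$, this replaces the bound $K^{1/2-1/p+\varepsilon}$, which interpolation gives, by a power of $\log K$. For intervals of length at most $N$, the loss is a power of $\log\log N$.

We also obtain a version for the dyadic blocks $\Delta_0=\{0\}$ and $\Delta_{\pm i}=\pm\{2^{i-1},\dots,2^i-1\}$, $i\ge1$, and an application to Schur multipliers.

\begin{theorem}\label{thm:dyadic}
Let $p,q$ be as in Theorem~\ref{thm:main}. If the support of $m$ meets at most $\nu$ dyadic blocks, then
\[
\|T_mf\|_p\lesssim_{p,q}\big(\log(2+\nu)\big)^{|1-2/p|}\sup_i\|m\|_{V_q(\Delta_i)}\|f\|_p .
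\]
\end{theorem}

\begin{corollary}\label{cor:schur}
Let $p,q$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The Schur multiplier $(m(s-t))_{s,t\in\Z}$ has norm $\lesssim_{p,q}\|m\|_{V_q(\Z)}$ on $S_p$.
\item If every row of an $n\times n$ matrix $(m_{st})$ has $V_q$ norm at most $1$, then its Schur multiplier has norm $\lesssim_{p,q}(\log(2+\log_2n))^{|1-2/p|}$ on $S_p^n$.
\end{enumerate}
\end{corollary}

Theorem~\ref{thm:main} has no loss. We do not know whether the logarithms in the other statements can be removed. Thus we do not settle $\mathrm{LPR}_p$ itself for $L_p(\cM)$.

The method is taken from the proof by Xu and Zhang \cite{XZ} of the endpoint fractional Riesz estimate on the Hamming cube, which was obtained independently in \cite{JLZZ}. They write a family of operators as the first column of a matrix, bound this column from $L_\infty$ into the space $\BMO(\partial)$ of Junge and Mei \cite{JM}, and interpolate with Parseval's identity. In \cite{XZ} the entries of the column are scalar functions, so its row BMO norm is dominated by its column BMO norm. This is no longer so for operator entries, and our main task is a direct estimate of the row norm (Proposition~\ref{prop:endpoint}).

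Three classical devices are also used. Moving each interval to the origin, smoothing it, and proving a BMO estimate is the scheme of \cite{RdF}. The grouping of scales in Lemma~\ref{lem:smooth} is that of the Rademacher--Menshov theorem. The approximation by step functions comes from \cite{CRS}.

Section~\ref{sec:prelim} collects facts on column spaces, Fourier projections and the Poisson semigroup. Section~\ref{sec:BMO} contains the endpoint estimate and the interpolation. The theorems are proved in Section~\ref{sec:proof}. We write $A\lesssim_pB$ when $A\le CB$ with $C$ depending only on $p$, and similarly for other parameters. No constant depends on $\cM$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Noncommutative $L_p$ spaces and columns}

We refer to \cite{PX} for noncommutative $L_p$ spaces. Give $\T$ its Haar probability measure, and put
\[
\cN=L_\infty(\T)\,\overline\otimes\,\cM,\qquad \cN_K=M_K\otimes\cN,
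\]
with the unnormalized trace on $M_K$. For $p<\infty$ we have $L_p(\cN)=L_p(\T;L_p(\cM))$. The duality is $\langle f,g\rangle=\int_\T\tau(g^*f)$, and $p'$ is the exponent conjugate to $p$.

For a finite sequence in $L_p(\cN)$, set
\[
\|(x_j)\|_{p,c}=\Big\|\Big(\sum_jx_j^*x_j\Big)^{1/2}\Big\|_p=\Big\|\sum_je_{j1}\otimes x_j\Big\|_{L_p(\cN_K)},
\qquad \|(x_j)\|_{p,r}=\|(x_j^*)\|_{p,c}.
\]
The first column is contractively complemented in $L_p(\cN_K)$, so the column spaces form a complex interpolation scale. For scalars $c_j$, H\"older's inequality gives
\begin{equation}\label{eq:holder}
\Big|\sum_jc_j\langle x_j,y_j\rangle\Big|\le\max_j|c_j|\,\|(x_j)\|_{p,c}\|(y_j)\|_{p',c},
\end{equation}
and likewise for rows. Because $(S_Ix)^*=S_{-I}(x^*)$, every column estimate for Fourier projections below implies its row counterpart.

\subsection{Fourier projections}

For $1<p<\infty$, the space $L_p(\cM)$ is UMD. Hence $S_{[0,\infty)}$ is bounded on $L_p(\cN)$ by a constant depending only on $p$; see \cite{BGM,Bourgain}.

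\begin{lemma}\label{lem:intervals}
For $1<p<\infty$ and arbitrary finite intervals $J_j$,
\[
\|(S_{J_j}x_j)\|_{p,c}\lesssim_p\|(x_j)\|_{p,c}.
\]
\end{lemma}

\begin{proof}
We have $S_{[a,\infty)}x=z^aS_{[0,\infty)}(z^{-a}x)$. Multiplying the $j$th entry of a column by $z^{\pm a_j}$ does not change its norm. The Riesz projection on $L_p(\cN_K)$ therefore gives the estimate for half-lines. Each $S_{J_j}$ is a difference of two half-line projections.
\end{proof}

\begin{lemma}\label{lem:below2}
Let $1<s\le2$ and $\varepsilon>0$. For each $i$ in a finite set, let $(I_{ij})_j$ be at most $K$ disjoint finite intervals. Then
\[
\|(S_{I_{ij}}x_i)_{i,j}\|_{s,c}\lesssim_{s,\varepsilon}K^{1/s-1/2+\varepsilon}\|(x_i)\|_{s,c}.
\]
\end{lemma}

\begin{proof}
The map $(x_i)\mapsto(S_{I_{ij}}x_i)$ is a contraction at the exponent $2$. For $1<s_0<s$, apply Lemma~\ref{lem:intervals} to the sequence in which each $x_i$ is repeated $K$ times. This bounds the norm at the exponent $s_0$ by $C_{s_0}K^{1/2}$. Interpolation gives $C_{s_0}^\theta K^{\theta/2}$, where $\theta=(1/s-1/2)/(1/s_0-1/2)$. Take $s_0$ close to $1$.
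\end{proof}

The next statement combines Bourgain's Littlewood--Paley theorem for UMD spaces \cite{Bourgain} with the noncommutative Khintchine inequality \cite{LPP}. It is needed only for Theorem~\ref{thm:dyadic}.

\begin{lemma}\label{lem:LP}
Let $1<s\le2$ and $g\in L_s(\cN)$. For $i$ in any finite subset of $\Z$ one can write $S_{\Delta_i}g=x_i+y_i$, with
\[
\|(x_i)\|_{s,c}+\|(y_i)\|_{s,r}\lesssim_s\|g\|_s .
\]
\end{lemma}

\subsection{Sequences of bounded $q$-variation}

\begin{lemma}\label{lem:steps}
Let $I$ be a finite interval and $\|m\|_{V_q(I)}\le1$. Then $m\one_I=\sum_{k\ge0}m_k$, where $|m_k|\le3\cdot2^{-k/q}$ and $m_k$ is a linear combination of the indicators of at most $2^{k+1}$ disjoint subintervals of $I$.
\end{lemma}

\begin{proof}
Fix $k\geq0$ and put $n_0=\min I$. Let $n_{i+1}$ be the first $n>n_i$ in $I$ with $|m(n)-m(n_i)|>2^{-k/q}$, as long as one exists. There are at most $2^k$ such jumps. Define $u_k$ on $I$ by giving it the value $m(n_i)$ from $n_i$ until the next jump. Then $|m-u_k|\le2^{-k/q}$ on $I$. Take $m_0=u_0$ and $m_k=u_k-u_{k-1}$.
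\end{proof}

\subsection{The Poisson semigroup}

Let $Az^n=n^2z^n$. The maps $e^{-tA}\otimes\mathrm{id}$ on $\cN_K$ are normal, unital, completely positive and symmetric for the trace. They form a standard semigroup in the sense of \cite{JM}. Brownian motion $(B_t)$ provides a Markov dilation, namely $\pi_tf(z)=f(ze^{i\sqrt2B_t})$. The fixed points are the constant functions, and $L_p^0(\cN_K)$ denotes the subspace where $\widehat f(0)=0$.

The subordinated semigroup is $P_t(z^n\otimes x)=e^{-t|n|}z^n\otimes x$. With $r=e^{-t}$,
\begin{equation}\label{eq:poisson}
P_t\phi(\zeta)=\int_\T\frac{1-r^2}{|1-r\overline\zeta z|^2}\,\phi(z)\,dz .
\end{equation}
This kernel is, up to a fixed factor, the periodization of $t/(t^2+x^2)$. Comparing these functions for two values of $t$ gives
\begin{equation}\label{eq:monotone}
P_t\phi\le\frac ut\,P_u\phi\qquad(\phi\ge0,\ 0<t\le u).
\end{equation}

\section{Semigroup BMO and interpolation on the circle}\label{sec:BMO}

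The aim of this section is Lemma~\ref{lem:smooth}, a smooth version of Theorem~\ref{thm:square}.

\subsection{The space $\BMO(\partial)$}

Following \cite{JM}, define for $x\in\cN_K$
\[
\|x\|_{\BMO_c(\partial)}^2=\sup_{t>0}\Big\|P_t\int_0^t|\partial_sP_sx|^2\,s\,ds\Big\|_\infty,
\]
\[
\|x\|_{\BMO(\partial)}=\max\big\{\|x\|_{\BMO_c(\partial)},\|x^*\|_{\BMO_c(\partial)}\big\},
\]
where $|y|^2=y^*y$. We need the following case of \cite[Theorem~5.2(i)]{JM}, which applies to standard semigroups with a Markov dilation. It is the interpolation theorem used in \cite{XZ}.

\begin{theorem}\label{thm:JM}
For $2<p<\infty$,
\[
[L_2^0(\cN_K),\BMO(\partial)]_{1-2/p}=L_p^0(\cN_K),
\]
with equivalence constants depending only on $p$.
\end{theorem}

\subsection{Hilbert-valued estimates for the Poisson weight}

Let $E,F$ be Hilbert spaces. For $h\in L_2(\T;E)$, $t>0$ and $\zeta\in\T$, put
\[
\|h\|_{t,\zeta}=\big(P_t(\|h\|_E^2)(\zeta)\big)^{1/2}.
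\]
For a finitely supported $\sigma:\Z\to B(E,F)$, put $\delta\sigma(n)=\sigma(n+1)-\sigma(n)$ and
\[
[\sigma]_t=\sup_n\|\sigma(n)\|+\frac1t\sup_n\|\delta\sigma(n)\| .
\]

\begin{lemma}\label{lem:weight}
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\|T_\sigma h\|_{t,\zeta}\le[\sigma]_t\|h\|_{t,\zeta}$.
\item If the integers $a_j$ are at mutual distance at least $N$, and $tN\ge1$, then for $\xi_j\in E$,
\[
\Big\|\sum_jz^{a_j}\xi_j\Big\|_{t,\zeta}^2\le3\sum_j\|\xi_j\|^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let $r=e^{-t}$, $c=r\overline\zeta$ and $k=h/(1-cz)$. By \eqref{eq:poisson}, $\|h\|_{t,\zeta}=(1-r^2)^{1/2}\|k\|_2$. Since $T_\sigma(zk)=zT_\sigma k+zT_{\delta\sigma}k$,
\[
\frac{T_\sigma h}{1-cz}=T_\sigma k-\frac{cz}{1-cz}\,T_{\delta\sigma}k .
\]
On $\T$ the fraction on the right has modulus at most $r/(1-r)\le1/t$. Parseval's identity now gives (i).

The left side of (ii) is at most $\sum_{j,k}e^{-t|a_j-a_k|}\|\xi_j\|\|\xi_k\|$. Each row and each column of this kernel has sum at most $1+2/(e^{tN}-1)\le3$.
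\end{proof}

\subsection{Smooth cutoffs}

Set $v_{-1}=0$. For an integer $l\ge0$, define $v_l:\Z\to[0,1]$ by
\[
v_l(n)=\begin{cases}1,&1\le n\le2^l,\\ 2-2^{-l}n,&2^l<n<2^{l+1},\\ 0,&\text{otherwise}.\end{cases}
\]
Then $v_{l-1}\le v_l$. For $n\ge1$, exactly one $l$ has $\delta v_l(n)\ne0$, and for this $l$ we have $|\delta v_l(n)|=2^{-l}\le2/n$.

A \emph{scale interval} is a set $Q=(\alpha,\beta]$ with integers $-1\le\alpha<\beta$. We attach to it
\[
w_Q=v_\beta-v_\alpha,\qquad N_Q=2^{\beta+1}.
\]
Thus $w_Q$ is supported in $\{1,\dots,N_Q-1\}$. For $t>0$, let $E_t=L_2((0,t),s\,ds)$ and define $\sigma_Q:\Z\to E_t$ by
\[
\sigma_Q(n)(s)=ne^{-sn}w_Q(n).
\]
We identify a vector $\sigma\in E_t$ with the operator $\xi\mapsto\sigma\otimes\xi$, which has the same norm.

\begin{lemma}\label{lem:symbol}
For every scale interval, $\|\sigma_Q(n)\|\le tN_Q$. For every family $\mathcal Q$ of disjoint scale intervals and every $n\in\Z$,
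\[
\sum_{Q\in\mathcal Q}\|\sigma_Q(n)\|\le1,\qquad\sum_{Q\in\mathcal Q}\|\delta\sigma_Q(n)\|\le5t .
\]
\end{lemma}

\begin{proof}
For $n\ge0$, let $\psi(n)\in E_t$ be the function $s\mapsto ne^{-sn}$. Then $\|\psi(n)\|\le\min\{1,nt\}$. Since $|(1-x)e^{-x}|\le1$ for $x\ge0$, we also have $\|\delta\psi(n)\|\le t$. By monotonicity in $l$, $w_Q\ge0$ and $\sum_Qw_Q\le1$. The first two bounds follow.

An integer occurs at most twice as an endpoint of a member of $\mathcal Q$. Hence $\sum_Q|\delta w_Q(n)|\le4/n$ for $n\ge1$, and
\[
\sum_Q\|\delta\sigma_Q(n)\|\le\|\delta\psi(n)\|\sum_Qw_Q(n+1)+\|\psi(n)\|\sum_Q|\delta w_Q(n)|\le5t .
\]
For $n=0$ the sum is at most $\|\psi(1)\|\le t$. For $n<0$ it vanishes.
\end{proof}

\subsection{The endpoint estimate}

\begin{definition}\label{def:adm}
A family $(a_j,Q_j)_{j=1}^K$ of integers and scale intervals is \emph{admissible} if
\begin{enumerate}[label=\textup{(\alph*)}]
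\item the intervals $[a_j,a_j+N_{Q_j})$ are pairwise disjoint;
\item any two of the $Q_j$ are equal or disjoint.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:endpoint}
For an admissible family and $f\in\cN$, let
\[
g_j=\sum_nw_{Q_j}(n)\widehat f(a_j+n)z^n,\qquad Uf=\sum_{j=1}^Ke_{j1}\otimes g_j .
\]
Then $\|Uf\|_{\BMO(\partial)}\le26\|f\|_\infty$.
\end{proposition}

\begin{proof}
Let $\cM$ act on a Hilbert space $H$, and assume $\|f\|_\infty\le1$. As an operator on $L_2(\T;H)$, $f$ commutes with multiplication by scalar functions. So $f$ and $f^*$ are contractions for each norm $\|\cdot\|_{u,\zeta}$. Fix $t>0$ and $\zeta\in\T$, and note that
\begin{equation}\label{eq:derivative}
\partial_sP_sg_j=-\sum_n\sigma_{Q_j}(n)(s)\,\widehat f(a_j+n)z^n .
\end{equation}

\emph{The column norm.} We have $|\partial_sP_sUf|^2=e_{11}\otimes\sum_j|\partial_sP_sg_j|^2$. For a unit vector $\xi\in H$, we must therefore bound
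\[
C=P_t\Big(\int_0^t\sum_j\|(\partial_sP_sg_j)\xi\|^2\,s\,ds\Big)(\zeta).
\]
Define $\sigma:\Z\to\ell_2^K(E_t)$ by $\sigma(n)=(\sigma_{Q_j}(n-a_j))_j$. Multiplying \eqref{eq:derivative} by $z^{a_j}$ shows that $C=\|T_\sigma(f\xi)\|_{t,\zeta}^2$.

The $j$th coordinates of $\sigma$ and $\delta\sigma$ are supported in $[a_j,a_j+N_{Q_j})$. By (a), at most one coordinate is nonzero at any given $n$. Lemma~\ref{lem:symbol} gives $[\sigma]_t\le6$, and Lemma~\ref{lem:weight}(i) gives $C^{1/2}\le6$.

\emph{The row norm.} Let $\xi_1,\dots,\xi_K\in H$ satisfy $\sum_j\|\xi_j\|^2=1$. We must now bound
\[
R=P_t\Big(\int_0^t\Big\|\sum_j(\partial_sP_sg_j)^*\xi_j\Big\|^2s\,ds\Big)(\zeta).
\]
Let $\mathcal Q$ be the set of distinct $Q_j$. Its members are disjoint by (b). For $Q\in\mathcal Q$, put
\[
h_Q=f^*\sum_{j:\,Q_j=Q}z^{a_j}\xi_j,\qquad\rho_Q^2=\sum_{j:\,Q_j=Q}\|\xi_j\|^2 .
\]
The point of this definition is the identity
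\[
\widehat{h_Q}(-n)=\sum_{j:\,Q_j=Q}\widehat f(a_j+n)^*\xi_j .
\]
Write $\check\sigma_Q(n)=\sigma_Q(-n)$. Taking adjoints in \eqref{eq:derivative}, we obtain
\begin{equation}\label{eq:row}
R^{1/2}=\Big\|\sum_{Q\in\mathcal Q}T_{\check\sigma_Q}h_Q\Big\|_{t,\zeta},
\end{equation}
where the function on the right takes values in $E_t\otimes H$. By (a), the integers $a_j$ with $Q_j=Q$ are at mutual distance at least $N_Q$. Lemma~\ref{lem:weight}(ii) therefore gives
\begin{equation}\label{eq:sieve}
\|h_Q\|_{u,\zeta}\le\sqrt3\,\rho_Q\qquad\text{whenever }uN_Q\ge1 .
\end{equation}

We split the sum in \eqref{eq:row} into two parts. Consider first the $Q$ with $tN_Q\ge1$. Their sum is $T_\Sigma h$, where $h=(h_Q)_Q$ takes values in a Hilbertian direct sum of copies of $H$, and
\[
\Sigma(n)(\eta_Q)_Q=\sum_Q\check\sigma_Q(n)\otimes\eta_Q .
\]
Lemma~\ref{lem:symbol} gives $[\Sigma]_t\le6$. By Lemma~\ref{lem:weight}(i) and \eqref{eq:sieve}, this part has norm at most $6\sqrt3$.

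Now suppose $tN_Q<1$, and put $u=1/N_Q>t$. The symbol $\check\sigma_Q$ still takes values in $E_t$, and Lemma~\ref{lem:symbol} gives
\[
[\check\sigma_Q]_u\le tN_Q+5t/u=6tN_Q .
\]
By \eqref{eq:monotone}, Lemma~\ref{lem:weight}(i) and \eqref{eq:sieve},
\[
\|T_{\check\sigma_Q}h_Q\|_{t,\zeta}\le(tN_Q)^{-1/2}\|T_{\check\sigma_Q}h_Q\|_{u,\zeta}\le6\sqrt3\,(tN_Q)^{1/2}\rho_Q .
\]
The $N_Q$ are distinct powers of two, so the numbers $tN_Q<1$ have sum at most $2$. By Cauchy--Schwarz, the second part has norm at most $6\sqrt6$.

Altogether $R^{1/2}\le6\sqrt3+6\sqrt6<26$. Taking suprema over $t$, $\zeta$ and the test vectors completes the proof.
\end{proof}

\subsection{Interpolation}

The cutoffs $v_l$ correspond to the scale intervals $(-1,l]$. These are nested, so they violate condition (b). We restore it by a binary decomposition, which is the only source of the logarithm in Theorem~\ref{thm:square}.

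\begin{lemma}\label{lem:smooth}
Let $a_j\in\Z$ and integers $l_j\ge0$, $1\le j\le K$, be such that the intervals $[a_j,a_j+2^{l_j+1})$ are disjoint. Suppose that the $l_j$ take exactly $L$ values. Then for $2<p<\infty$,
\[
\big\|\big(T_{v_{l_j}}(z^{-a_j}f)\big)_j\big\|_{p,c}\lesssim_p\big(\log(1+L)\big)^{1-2/p}\|f\|_p .
\]
\end{lemma}

\begin{proof}
Put $Wf=\sum_je_{j1}\otimes T_{v_{l_j}}(z^{-a_j}f)$. This has mean zero. By disjointness and Parseval's identity,
\begin{equation}\label{eq:L2}
\|Wf\|_{L_2(\cN_K)}\le\|f\|_2 .
\end{equation}

List the values of the $l_j$ as $\lambda(1)<\dots<\lambda(L)$, and set $\lambda(0)=-1$. Let $D=1+\lfloor\log_2L\rfloor$. If $l_j=\lambda(k_j)$, define
\[
k_{j,d}=2^d\lfloor2^{-d}k_j\rfloor,\qquad0\le d\le D .
\]
Then $k_{j,0}=k_j$ and $k_{j,D}=0$, so
\begin{equation}\label{eq:binary}
v_{l_j}=\sum_{d=0}^{D-1}\big(v_{\lambda(k_{j,d})}-v_{\lambda(k_{j,d+1})}\big).
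\end{equation}

Fix $d$ and keep only the indices $j$ with $k_{j,d}\ne k_{j,d+1}$. For these, $(k_{j,d+1},k_{j,d}]$ has the form $(2^{d+1}b,\,2^{d+1}b+2^d]$ with an integer $b\ge0$. Hence the scale intervals
\[
Q_{j,d}=\big(\lambda(k_{j,d+1}),\lambda(k_{j,d})\big]
\]
are pairwise equal or disjoint. Moreover $N_{Q_{j,d}}\le2^{l_j+1}$. So $(a_j,Q_{j,d})_j$ is admissible.

By \eqref{eq:binary}, $W$ is a sum of $D$ operators of the kind in Proposition~\ref{prop:endpoint}, with zeros in the discarded entries. Therefore
\begin{equation}\label{eq:Linfty}
\|Wf\|_{\BMO(\partial)}\le26D\|f\|_\infty .
\end{equation}
We have $[L_2(\cN),L_\infty(\cN)]_{1-2/p}=L_p(\cN)$. Interpolating \eqref{eq:L2} and \eqref{eq:Linfty} by Theorem~\ref{thm:JM} gives
\[
\|Wf\|_{L_p(\cN_K)}\lesssim_pD^{1-2/p}\|f\|_p .\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We begin by passing from smooth cutoffs to sharp ones.

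\begin{proof}[Proof of Theorem~\ref{thm:square}]
For $p=2$ the claim is Parseval's identity, so let $p>2$. We may treat short and long intervals separately.

For distinct integers $n_j$,
\[
\sum_j|\widehat f(n_j)z^{n_j}|^2\le\int_\T f^*f ,
\]
and the right side has $L_{p/2}(\cM)$ norm at most $\|f\|_p^2$. Intervals with at most three points split into three families of singletons, so they contribute at most $3\|f\|_p$.

Assume from now on that $I_j=\{b_j+1,\dots,b_j+N_j\}$ with $N_j\ge4$. The real intervals $[b_j,b_j+N_j)$ are disjoint. Choose $l_j$ with $2^{l_j+2}\le N_j<2^{l_j+3}$. The $l_j$ take at most $L$ values.

Let $J_j$ be any initial segment of $I_j$ with at most $\lceil N_j/2\rceil$ points. For $i=0,1,2,3$, put
\[
a_{j,i}=b_j+i2^{l_j},\qquad J_{j,i}=J_j\cap\{a_{j,i}+1,\dots,a_{j,i}+2^{l_j}\}.
\]
These four sets partition $J_j$. If $J_{j,i}$ is nonempty, then $i2^{l_j}\le N_j/2$. Since also $2^{l_j+1}\le N_j/2$, we get
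\[
[a_{j,i},a_{j,i}+2^{l_j+1})\subset[b_j,b_j+N_j).
\]
Thus, for fixed $i$, Lemma~\ref{lem:smooth} applies to the pairs $(a_{j,i},l_j)$ with $J_{j,i}\ne\varnothing$. Because $v_l=1$ on $\{1,\dots,2^l\}$,
\[
S_{J_{j,i}}f=S_{J_{j,i}}\big(z^{a_{j,i}}T_{v_{l_j}}(z^{-a_{j,i}}f)\big).
\]
Apply Lemmas~\ref{lem:intervals} and~\ref{lem:smooth}, and sum over $i$. The result is
\begin{equation}\label{eq:half}
\|(S_{J_j}f)\|_{p,c}\lesssim_p\big(\log(1+L)\big)^{1-2/p}\|f\|_p .
\end{equation}

Applying \eqref{eq:half} to $f(\overline z)$ and the intervals $-I_j$ gives the same bound for final segments. Each $I_j$ is the disjoint union of an initial and a final segment, both with at most $\lceil N_j/2\rceil$ points. This proves the column estimate, and the row estimate follows by taking adjoints.
\end{proof}

All the multiplier statements follow from one bilinear estimate.

\begin{proposition}\label{prop:bilinear}
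Let $2\le p<\infty$ and $1\le q<\infty$ satisfy $1/2-1/p<1/q$. Let $J_1,\dots,J_\nu$ be disjoint intervals with at most $N$ points each, and suppose $\|m\|_{V_q(J_i)}\le1$ for every $i$. Put
\[
\Lambda=\log\big(2+\min\{\nu,\log_2N\}\big).
\]
Then
\[
\Big|\sum_{i=1}^\nu\langle T_{m\one_{J_i}}f,x_i\rangle\Big|\lesssim_{p,q}\Lambda^{1-2/p}\|f\|_p\|(x_i)\|_{p',c}.
\]
The same holds with $\|(x_i)\|_{p',r}$ on the right.
\end{proposition}

\begin{proof}
Use Lemma~\ref{lem:steps} to write $m\one_{J_i}=\sum_km_{i,k}$, and fix $k$. Then
\[
m_{i,k}=\sum_jc_{ij}\one_{I_{ij}},\qquad|c_{ij}|\le3\cdot2^{-k/q},
\]
where, for each $i$, the $I_{ij}$ are at most $2^{k+1}$ disjoint subintervals of $J_i$.

The whole family $(I_{ij})_{i,j}$ is disjoint. Its number $L_k$ of length scales is at most $\min\{\nu2^{k+1},1+\log_2N\}$. Hence $\log(1+L_k)\lesssim(k+1)\Lambda$.

Choose $\varepsilon>0$ with $1/2-1/p+\varepsilon<1/q$, and note that $1/p'-1/2=1/2-1/p$. By \eqref{eq:holder}, Theorem~\ref{thm:square} and Lemma~\ref{lem:below2},
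\begin{align*}
\Big|\sum_i\langle T_{m_{i,k}}f,x_i\rangle\Big|
&=\Big|\sum_{i,j}c_{ij}\langle S_{I_{ij}}f,S_{I_{ij}}x_i\rangle\Big|\\
&\le3\cdot2^{-k/q}\|(S_{I_{ij}}f)\|_{p,c}\|(S_{I_{ij}}x_i)\|_{p',c}\\
&\lesssim_{p,q}(k+1)\,2^{-k(1/q-1/2+1/p-\varepsilon)}\Lambda^{1-2/p}\|f\|_p\|(x_i)\|_{p',c}.
\end{align*}
This is summable in $k$. The proof for rows is identical.
\end{proof}

The adjoint of $T_m$ is $T_{\overline m}$, and the same rule holds for Schur multipliers. In the three proofs below we may therefore assume $p\ge2$. We also normalize the relevant $V_q$ norms to be at most $1$.

\begin{proof}[Proof of Theorem~\ref{thm:dyadic}]
Let $g\in L_{p'}(\cN)$. For the blocks that meet the support of $m$, write $S_{\Delta_i}g=x_i+y_i$ as in Lemma~\ref{lem:LP}. Then
\[
\langle T_mf,g\rangle=\sum_i\langle T_{m\one_{\Delta_i}}f,x_i\rangle+\sum_i\langle T_{m\one_{\Delta_i}}f,y_i\rangle .
\]
Apply the column form of Proposition~\ref{prop:bilinear} to the first sum and the row form to the second. In both cases $\Lambda\le\log(2+\nu)$.
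\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:schur}\textup{(ii)}]
Let $X,Y\in M_n$. For $1\le s,t\le n$, put $m(ns+t)=m_{st}$ and $J_s=\{ns+1,\dots,ns+n\}$. Define
\[
f=\sum_{s,t}X_{st}z^{ns+t}e_{st},\qquad x_s=\sum_tY_{st}z^{ns+t}e_{st}.
\]
The function $f$ is $X$ multiplied on both sides by diagonal unitaries, so $\|f\|_p=\|X\|_p$. Similarly, $\sum_sx_s^*x_s$ is unitarily equivalent to $Y^*Y$, so $\|(x_s)\|_{p',c}=\|Y\|_{p'}$. Finally,
\[
\sum_s\langle T_{m\one_{J_s}}f,x_s\rangle=\sum_{s,t}m_{st}X_{st}\overline{Y_{st}} .
\]
Apply Proposition~\ref{prop:bilinear} with $N=n$.
\end{proof}

We conclude with the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:schur}\textup{(i)}]
By density, we may assume that $f$ is a trigonometric polynomial. Let $J_1$ be a finite interval containing its spectrum. Apply Proposition~\ref{prop:bilinear} with $\nu=1$. Then $\Lambda\le\log3$, whatever the length of $J_1$, and so
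\[
|\langle T_mf,g\rangle|\lesssim_{p,q}\|f\|_p\|g\|_{p'}\qquad(g\in L_{p'}(\cN)).
\]
This proves the theorem. For the corollary, take $\cM=B(\ell_2(\Z))$ and $f(z)=(z^{s-t}X_{st})_{s,t}$. Then $\|f\|_p=\|X\|_p$ and $\|T_mf\|_p=\|(m(s-t)X_{st})\|_p$.
\end{proof}

The standard scalar example shows that the range cannot be enlarged beyond its boundary. Let $f=\sum_{n<K}\epsilon_nz^n$ be a Rudin--Shapiro polynomial, so that $\|f\|_p\lesssim K^{1/2}$. Let $m(n)=K^{-1/q}\epsilon_n$ for $0\le n<K$, and $m(n)=0$ otherwise. Then $\|m\|_{V_q(\Z)}\lesssim1$, while $\|T_mf\|_p\gtrsim K^{1-1/p-1/q}$. Letting $K\to\infty$, and using duality for $p<2$, we see that $|1/p-1/2|\le1/q$ is necessary.

\end{document}
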